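\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{oss}[teo]{Observation}

\newenvironment{claim}{\par\smallskip\noindent\underline{Claim:}}{\par}
\newenvironment{claimproof}{\par\smallskip\noindent\underline{Proof:}}
  {\hfill$\blacksquare$\par\smallskip}

\newcommand{\Ox}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{A Short Proof that Generic Vanishing Fails\\
for Surfaces in Every Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
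\maketitle

\begin{abstract}
We give a short proof of Filipazzi's theorem that Kodaira Vanishing and
Generic Vanishing can both fail on a smooth finite cover of an abelian
surface, of degree prime to the characteristic $p$. The cover is cut out by
general hypersurfaces in a blow-up of a Moret-Bailly family. The proof
includes $p=2$, and applies to every abelian variety of dimension at least~2.
\end{abstract}

\section{Introduction}

Generic Vanishing controls the cohomology of the canonical bundle twisted by
algebraically trivial line bundles. For a coherent sheaf $\F$ on an abelian
variety $A$, with dual $\widehat A=\Pic^0(A)$, put
\[
V^i(\F)=\{P\in\widehat A \mid H^i(A,\F\otimes P)\neq0\}.
\]
One calls $\F$ a GV-sheaf if $\codim_{\widehat A}V^i(\F)\geq i$ for all
$i\geq0$; see \cite{Hac04} and \cite{PP11} for equivalent conditions. The
basic result goes back to Green and Lazarsfeld.

\begin{teo}[Generic Vanishing, \cite{GL87} and \cite{Hac04}]
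If $a:X\to A$ is a morphism from a smooth complex projective variety to an
abelian variety, then $a_*\omega_X$ is a GV-sheaf.
\end{teo}

Hacon and Kov\'acs \cite{HK15} showed that Generic Vanishing fails in positive
characteristic. Their examples come from the failure of
Grauert--Riemenschneider Vanishing, and have dimension at least 3. The case of
surfaces was settled by Filipazzi.

\begin{teo}[{\cite[Theorem 1.4]{Fil18}}]\label{fil}
In each characteristic $p\geq3$, some principally polarized abelian surface
$(A,\Theta)$ has a finite cover $a:S\to A$ of degree prime to $p$, with $S$ a
smooth surface, such that $a_*\omega_S$ is not a GV-sheaf and
$H^1(S,\Ox_S(-H))\neq0$ for an ample effective divisor $H$.
\end{teo}

The only earlier proof known to us is the original one. It starts from the
surfaces of Raynaud and Mukai that violate Kodaira Vanishing \cite{Ray78},
\cite{Muk13}. Such a surface is combined with $A$ in a fiber product over
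$\mathbb P^2$, whose smoothness requires a local study of ramification. After
an isogeny and a cyclic cover, the GV property is contradicted by means of
further isogenies and the Fourier--Mukai transform.

We give a direct construction that needs none of these steps, and that takes no
counterexample to Kodaira Vanishing as input. Throughout, varieties are
integral, and the ground field $\K$ is algebraically closed of characteristic
$p>0$.

\begin{teo}[Main Result]\label{main}
Let $A$ be an abelian variety of dimension $n\geq2$, and let $M$ be an ample
and globally generated line bundle on $A$. There are a smooth projective
variety $S$ and a morphism $a:S\to A$ such that
\begin{itemize}
\item $a$ is finite and surjective, of degree prime to $p$;
\item $H^1(S,\Ox_S(-H))\neq0$, where the ample effective divisor $H$ is the
pullback of a member of $|M|$;
\item $H^1(S,a^*P)\neq0$ for every $P\in\widehat A$, and $a_*\omega_S$ is not
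a GV-sheaf.
\end{itemize}
\end{teo}

\begin{oss}
Theorem \ref{fil} follows by taking any principally polarized abelian surface
$(A,\Theta)$ and $M=\Ox_A(3\Theta)$. We also obtain the case $p=2$, which was
expected in \cite[Observation 1.5]{Fil18}. As in Theorem \ref{fil}, the map $a$
is not asserted to be the Albanese morphism of $S$.
\end{oss}

Together with the next statement, Theorem \ref{main} also covers
\cite[Corollaries 1.6 and 1.7]{Fil18}.

\begin{cor}\label{cor}
Let $\mathcal P$ be the pullback of the Poincar\'e bundle to
$S\times\widehat A$, and let $q:S\times\widehat A\to\widehat A$ be the
projection. Then $R^1q_*\mathcal P$ has positive rank. In particular,
$Rq_*\mathcal P$ is not concentrated in degree $n$.
\end{cor}

The proof has two steps. First, we find the required cohomology classes on a
family of abelian varieties over $A$. This family is Moret-Bailly's
construction \cite{MB81}, with $A$ as the base in place of $\mathbb P^1$.
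Versions over higher-dimensional projective spaces, of which ours is a
pullback, appear in work of Patakfalvi and Zdanowicz \cite{PZ} and of R\"ossler
and Schr\"oer \cite{RS}. The classes come from an ample subsheaf of the first
direct image of the structure sheaf, a phenomenon known from \cite{MB81} and
\cite{RS}. We prove what we need by the classical device of pushing out an
isogeny along an additive character of its kernel.

Second, we cut the family by hypersurfaces until it is finite over $A$.
Transferring a pathology from a quotient to a complete intersection is the idea
of the Godeaux--Serre construction \cite{Ser58}, and lowering the dimension of
all fibers at once is done by Kresch and Vistoli \cite[Lemma 3.1]{KV04}. Our
contribution is to apply these constructions to Theorem \ref{fil}, with a
blow-up in between to make the degree prime to $p$.

\section{Nonvanishing on a family of abelian varieties}

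Fix $A$ and $M$ as in Theorem \ref{main}. If $Z$ is a variety over $A$ and $N$
is a line bundle on $A$, we write $N_Z$ for the pullback of $N$ to $Z$. We will
keep track of a single property of $Z$:
\begin{equation}\label{star}\tag{$*$}
H^1(Z,N_Z)\neq0\quad\text{for $N=M^{-1}$ and for every $N\in\widehat A$.}
\end{equation}

We recall three standard facts.
\begin{itemize}
\item There is a supersingular elliptic curve $E$ over $\K$
\cite[\S22]{Mum70}. The kernel of its Frobenius morphism is
$\alpha_p=\Spec\K[t]/(t^p)$.
\item The quotient of a projective abelian scheme $B\to A$ by a finite flat
closed subgroup scheme $G$ is an abelian scheme over $A$, and $B\to B/G$ is a
$G$-torsor for the flat topology. For the existence of the quotient, see
\cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}.
\item Torsors for the flat topology under the additive group of a line bundle
are classified by the coherent $H^1$ of that line bundle
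\cite[III.3.7 and III.4]{Mil80}.
\end{itemize}

\begin{prop}\label{family}
There is an abelian scheme $Z\to A$, of some relative dimension $r\geq2$, such
that $Z$ is a smooth projective variety satisfying \eqref{star}.
\end{prop}

\begin{proof}
We regard line bundles on $A$ as additive group schemes over $A$. Let
$G\subset M^{-1}$ be the kernel of the homomorphism $M^{-1}\to M^{-p}$,
$v\mapsto v^{\otimes p}$. Over an affine open set $\Spec R$ on which $M$ is
trivial, $G$ is $\Spec R[t]/(t^p)$. A section
\[
s\in H^0(A,M\otimes N)=\Hom(M^{-1},N)
\]
restricts to a homomorphism $s:G\to N$. In local trivializations it is
$t\mapsto st$, so it is nonzero whenever the section is nonzero.

Choose sections $s_1,\dots,s_r$ generating $M$, with $r\geq2$; on a surface,
three suffice. Each $s_i$ maps $G$ to $\alpha_p\times A$, isomorphically over
the open set where $s_i$ does not vanish. Together, they give a closed
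embedding of group schemes over $A$
\[
G\hookrightarrow\alpha_p^r\times A\subset E^r\times A=:B.
\]
Set $Z=B/G$. Since $p$ kills $G$, multiplication by $p$ on $B/A$ factors
through a finite morphism $Z\to B$. Thus the smooth variety $Z$ is projective.

\begin{claim}
If $H^0(A,M\otimes N)\neq0$, then $H^1(Z,N_Z)\neq0$.
\end{claim}
\begin{claimproof}
Take a nonzero section $s$, and push out the $G$-torsor $B\to Z$ along
$s:G\to N$. The result is the $N_Z$-torsor
\[
(B\times_AN)/G\longrightarrow Z,
\qquad\text{where}\quad g\cdot(b,v)=(b+g,\,v+s(g)).
\]
If $H^1(Z,N_Z)=0$, this torsor has a section. Pulling the section back to $B$,
we get a morphism $\varphi:B\to N$ over $A$ such that
\[
\varphi(b+g)=\varphi(b)+s(g)
\]
for all scheme-valued points $(b,g)$ of $B\times_AG$. But
$H^0(E^r,\Ox_{E^r})=\K$, so $\varphi$ factors through the projection
$B\to A$. Hence $\varphi(b+g)=\varphi(b)$, and $s:G\to N$ is zero. This is a
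contradiction.
\end{claimproof}

For $N=M^{-1}$, the bundle $M\otimes N$ is trivial. For $N\in\widehat A$, it is
an ample line bundle on an abelian variety, and so has a nonzero section
\cite[\S16]{Mum70}. The Claim now gives \eqref{star}.
\end{proof}

\section{A finite cover violating both vanishing theorems}

\subsection{Adjusting the degree}

The degree of our cover will be governed by the degree of the fibers in a
projective embedding. One blow-up makes the latter prime to $p$.

\begin{lemma}\label{blowup}
Let $\beta:W\to Z$ be the blow-up of the zero section of $Z\to A$. Then $W$ is
a smooth projective variety satisfying \eqref{star}, and its fibers $W_y$ over
$A$ have dimension $r$. Moreover, $W$ has a very ample divisor $L$ with
$L^r\cdot W_y\equiv-1\pmod p$.
\end{lemma}

\begin{proof}
The center is a section of a smooth morphism. Hence $W$ is smooth, and $W_y$ is
the blow-up of $Z_y$ at the origin. Since $\beta_*\Ox_W=\Ox_Z$, the Leray
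spectral sequence embeds $H^1(Z,N_Z)$ in $H^1(W,N_W)$. This gives
\eqref{star}.

Let $\mathcal I$ be the ideal of the center, and let $F$ be the exceptional
divisor. Choose a very ample divisor $L_0$ on $Z$ with $\mathcal I(L_0)$
globally generated. Then $W$ embeds in some $Z\times\mathbb P^m$, and the
hyperplane class of $\mathbb P^m$ restricts to $\beta^*L_0-F$. By the Segre
embedding,
\[
L=(p-1)\beta^*L_0+(\beta^*L_0-F)=p\,\beta^*L_0-F
\]
is very ample. Its degree on a fiber is $L^r\cdot W_y=p^r(L_0^r\cdot Z_y)-1$.
\end{proof}

\subsection{Nonvanishing passes to hypersurfaces}

\begin{lemma}\label{cut}
Let $X$ be a smooth projective variety of dimension $n+j$, where $j\geq1$, and
let $L$ be a very ample divisor on $X$. Suppose that $X\to A$ is a morphism
with fibers of dimension at most $j$, and that $X$ satisfies \eqref{star}.
Then, for every $d\gg0$, a general $D\in|dL|$ is a smooth variety satisfying
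\eqref{star}, and the fibers of $D\to A$ have dimension at most $j-1$.
\end{lemma}

\begin{proof}
A general $D$ is smooth and irreducible by Bertini's theorem
\cite[II.8.18 and III.7.9]{Har77}.

Let $C$ be a $j$-dimensional irreducible component of a fiber $X_y$. Since
$j\geq1$, there are sections $u,v$ of $\Ox_X(L)$ whose ratio is a nonconstant
function on $C$. The $d+1$ sections $u^iv^{d-i}$ are then linearly independent
on $C$, so containing $C$ imposes at least $d+1$ independent conditions on
$|dL|$. Therefore the closed set
\[
\{(y,D)\in A\times|dL| \ :\ \dim(D\cap X_y)\geq j\}
\]
has dimension at most $n+\dim|dL|-(d+1)$. For $d\geq n$ it does not dominate
$|dL|$, which proves the assertion on the fibers.

By Serre duality and Serre vanishing, for $d\gg0$ we have
\[
H^1(X,N_X(-dL))=0
\]
for the two line bundles $N=M^{-1}$ and $N=\Ox_A$. Fix such a $d$. By
semicontinuity, the same vanishing holds for all $N$ in a nonempty open set
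$U\subset\widehat A$. Whenever it holds, the restriction map
$H^1(X,N_X)\to H^1(D,N_D)$ is injective. Thus $H^1(D,N_D)\neq0$ for $N=M^{-1}$
and for $N\in U$. By semicontinuity again, the set of $N\in\widehat A$ with
$H^1(D,N_D)\neq0$ is closed. It contains $U$, so it is all of $\widehat A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from $W$ and $L$ as in Lemma \ref{blowup}. Apply Lemma \ref{cut} for
$j=r,\dots,1$, using the restrictions of $L$ and degrees $d_r,\dots,d_1$ prime
to $p$. We obtain a smooth projective variety $S\subset W$ of dimension $n$
that satisfies \eqref{star} and has finite fibers over $A$. Hence $a:S\to A$ is
finite and surjective. The class of $S$ in $W$ is $d_1\cdots d_r\,L^r$, so
\[
\deg a=d_1\cdots d_r\,(L^r\cdot W_y)\equiv-d_1\cdots d_r\not\equiv0\pmod p.
\]

As $a$ is finite and surjective, the pullback $H$ of a member of $|M|$ is an
ample effective divisor. Property \eqref{star} says that
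$H^1(S,\Ox_S(-H))\neq0$, and that $H^1(S,a^*P)\neq0$ for all $P\in\widehat A$.
By the finiteness of $a$ and Serre duality,
\[
H^{n-1}(A,a_*\omega_S\otimes P)\cong H^{n-1}(S,\omega_S\otimes a^*P)
\cong H^1(S,a^*P^{-1})^\vee\neq0
\]
for all $P\in\widehat A$. So $V^{n-1}(a_*\omega_S)=\widehat A$ has codimension
$0<n-1$, and $a_*\omega_S$ is not a GV-sheaf.
\end{proof}

\subsection{Direct images of the Poincar\'e bundle}

\begin{proof}[Proof of Corollary \ref{cor}]
Over a dense open subset of $\widehat A$, the function $P\mapsto h^1(S,a^*P)$
is constant. By Grauert's theorem \cite[III.12.9]{Har77}, its value there is
the rank of $R^1q_*\mathcal P$. This value is positive by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{Mum70}

\bibitem[Fil18]{Fil18} S. Filipazzi, \emph{Generic vanishing fails for surfaces
in positive characteristic}, Boll. Unione Mat. Ital. 11 (2018). Statements are
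numbered as in arXiv:1608.07874.

\bibitem[GL87]{GL87} M. Green and R. Lazarsfeld, \emph{Deformation theory,
generic vanishing theorems, and some conjectures of Enriques, Catanese and
Beauville}, Invent. Math. 90 (1987), 389--407.

\bibitem[Hac04]{Hac04} C. D. Hacon, \emph{A derived category approach to
generic vanishing}, J. Reine Angew. Math. 575 (2004), 173--187.

\bibitem[HK15]{HK15} C. D. Hacon and S. J. Kov\'acs, \emph{Generic vanishing
fails for singular varieties and in characteristic $p>0$}, in Recent Advances
in Algebraic Geometry, Cambridge University Press, 2015. arXiv:1212.5105.

\bibitem[Har77]{Har77} R. Hartshorne, \emph{Algebraic Geometry}, Springer,
1977.

\bibitem[KV04]{KV04} A. Kresch and A. Vistoli, \emph{On coverings of
Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math.
Soc. 36 (2004), 188--192. arXiv:math/0301249.

\bibitem[Mil80]{Mil80} J. S. Milne, \emph{\'Etale Cohomology}, Princeton
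University Press, 1980.

\bibitem[MB81]{MB81} L. Moret-Bailly, \emph{Familles de courbes et de
vari\'et\'es ab\'eliennes sur $\mathbb P^1$, II: Exemples}, Ast\'erisque 86
(1981), 125--140.

\bibitem[Muk13]{Muk13} S. Mukai, \emph{Counterexamples to Kodaira's vanishing
and Yau's inequality in positive characteristics}, Kyoto J. Math. 53 (2013),
515--532.

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian Varieties}, Oxford University
Press, 1970.

\bibitem[PP11]{PP11} G. Pareschi and M. Popa, \emph{GV-sheaves, Fourier--Mukai
transform, and generic vanishing}, Amer. J. Math. 133 (2011), 235--271.

\bibitem[PZ]{PZ} Zs. Patakfalvi and M. Zdanowicz, \emph{The weak
Beauville--Bogomolov decomposition in characteristic $p\geq0$},
arXiv:1912.12742.

\bibitem[Ray78]{Ray78} M. Raynaud, \emph{Contre-exemple au ``vanishing
theorem'' en caract\'eristique $p>0$}, in C. P. Ramanujam: A Tribute, Springer,
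1978, 273--278.

\bibitem[RS]{RS} D. R\"ossler and S. Schr\"oer, \emph{Moret-Bailly families and
non-liftable schemes}, arXiv:2006.16775.

\bibitem[Ser58]{Ser58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$}, in Symposium Internacional de
Topolog\'ia Algebraica, Mexico City, 1958, 24--53.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck (eds.), \emph{Sch\'emas en
groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\end{thebibliography}
\end{document}
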